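\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[linesnumbered,boxruled,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}
\setlist[enumerate]{label=(\arabic*),itemsep=2pt}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Cup}{}\renewcommand{\Cup}{C^{\uparrow}}
\newcommand{\Cdn}{C^{\downarrow}}

\title{Optimal Time Trade-offs for Directed Single-Source\\ Distance Sensitivity Oracles via Modulo-Layer Hitting Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact single-source distance sensitivity oracles for unweighted directed graphs with $n$ vertices and $m$ edges. Given a target $t$ and a failed edge $e$, such an oracle reports the distance from a fixed source to $t$ without $e$. For undirected graphs, Dey and Gupta~[ESA'22] achieve $\Ot(m\sqrt n)$ preprocessing time\footnote{We write $\Ot(\cdot)$ to suppress factors polylogarithmic in $n$.} and $\Ot(1)$ query time. For directed graphs, the known oracles with sublinear query time need quadratic time and space, even on sparse inputs.

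We break this barrier. For every $1\le\tau\le\sqrt n$, we build an oracle with query time $\Ot(\tau)$ and size $\Ot(n^2/\tau)$ in $\Ot(mn/\tau)$ time. We also build one with constant query time in $O(m\sqrt n+n^2)$ time, which derandomizes the bound of Chechik and Magen~[ICALP'20] and removes its logarithmic factors. Both constructions are deterministic and combinatorial, and both rest on the modulo-layer hitting sets of Harada and Terao.

Under the combinatorial Boolean Matrix Multiplication (BMM) conjecture, the faster of the two constructions is optimal up to an $n^{o(1)}$ factor, for every density and every nontrivial query time. In particular, the undirected bounds do not extend to directed graphs.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an unweighted graph with $n$ vertices, $m$ edges, and a source $s$. A \emph{single-source distance sensitivity oracle} (SSDSO) is a data structure that, given a vertex $t$ and an edge $e$, returns the exact distance from $s$ to $t$ in $G\setminus e$. It is the fault-tolerant counterpart of a BFS tree: a root that serves a whole network can look up its distance to any node after any link goes down. We measure an oracle by its preprocessing time, its size, and its query time.

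Only $O(n^2)$ queries have a nontrivial answer, and listing all of these answers is the \emph{single-source replacement paths} (SSRP) problem. Running a BFS for each edge of a BFS tree solves it in $O(mn)$ time. Chechik and Cohen~\cite{CC19} gave a randomized $\Ot(m\sqrt n+n^2)$-time algorithm for undirected graphs, and Chechik and Magen~\cite{CM20} reached the same bound for directed graphs. Harada and Izumi~\cite{HI26} recently extended the directed bound to several sources, again using randomization. These algorithms are \emph{combinatorial}, in the usual informal sense that they avoid fast matrix multiplication.

An oracle need not write down all its answers, so it may avoid the $n^2$ term. For undirected graphs, a sequence of papers has shown how. Bil\`o et al.~\cite{BCG18} obtained size $\Ot(n^{3/2})$ with query time $\Ot(\sqrt n)$, and Gupta and Singh~\cite{GS18} lowered the query time to $\Ot(1)$. Bil\`o, Cohen, Friedrich, and Schirneck~\cite{BCFS21} gave a deterministic $\Ot(m\sqrt n+n^2)$-time construction, as well as the first subquadratic construction for sparse graphs. Finally, Dey and Gupta~\cite{DG22} brought the preprocessing time down to $\Ot(m\sqrt n)$.

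The directed case has not followed. To our knowledge, no exact oracle with $o(n)$ query time is known to have subquadratic size or preprocessing time, even for $m=O(n)$, and no deterministic combinatorial construction is known to improve polynomially on $O(mn)$. This leaves the question that we answer here: \emph{can the undirected bounds be achieved in directed graphs, and if not, what is the right trade-off between preprocessing and query time?}

\subsection{Our Results}

\Cref{tab:results} compares our bounds with the earlier ones. Our main result removes the quadratic term.

\begin{theorem}\label{thm:oracle}
For every unweighted directed graph and every $1\le\tau\le\sqrt n$, an SSDSO with query time $\Ot(\tau)$ and size $\Ot(n^2/\tau)$ can be built by a deterministic combinatorial algorithm in $\Ot(mn/\tau)$ time.
\end{theorem}

At $\tau=\sqrt n$, the preprocessing time $\Ot(m\sqrt n)$ and the size $\Ot(n^{3/2})$ equal those of the best undirected oracle. The main tool is the \emph{modulo-layer hitting set}, which Harada and Terao~\cite{HT26} introduced for replacement paths between one source and one target. It is a union of thin BFS layers that every path must cross on its way to deeper layers, no matter which edges have failed. We show that one such set serves all targets and all edges of the BFS tree at once.

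The construction also yields a \emph{fault-tolerant BFS structure}, that is, a subgraph that preserves all distances from $s$ under any one edge failure. Parter and Peleg~\cite{PP13} showed that $\Theta(n^{3/2})$ is the worst-case size of such a subgraph. A randomized $\Ot(m\sqrt n)$-time construction is a special case of the work of Parter and Petruschka~\cite{PP25}. Ours is deterministic.

\begin{corollary}\label{cor:ftbfs}
A fault-tolerant BFS structure with $\Ot(n^{3/2})$ edges of an unweighted directed graph can be computed deterministically in $\Ot(m\sqrt n)$ time.
\end{corollary}

Our second result is the better choice for denser graphs and short query times.

\begin{theorem}\label{thm:ssrp}
For every unweighted directed graph, an SSDSO with query time $O(1)$ and size $O(n^2)$ can be built by a deterministic combinatorial algorithm in $O(m\sqrt n+n^2)$ time. In particular, directed SSRP can be solved deterministically within this time.
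\end{theorem}

The algorithm has no recursion and no logarithmic factors. Together, \cref{thm:oracle,thm:ssrp} give query time $\Ot(\tau)$, for any $\tau\ge1$, after preprocessing time
\[
  \Ot\bigl(m\sqrt n+\min\{n^2,\ mn/\tau\}\bigr).
\]
Our third result shows that this expression is the right one.

\begin{theorem}\label{thm:lower}
Fix $1\le\mu\le2$ and $0\le\theta<\mu$, and let
$\beta:=\max\{\mu+\frac12,\ \min\{2,\ \mu+1-\theta\}\}$.
Under the combinatorial BMM conjecture, there is no $\varepsilon>0$ for which unweighted directed graphs with $m=O(n^\mu)$ edges admit a combinatorial SSDSO with query time $O(n^\theta)$ and preprocessing time $O(n^{\beta-\varepsilon})$.
\end{theorem}

The condition $\theta<\mu$ is necessary, since a BFS answers a query in $O(m)$ time without preprocessing. The term $m\sqrt n$ comes from a known reduction~\cite{VW18}, and our contribution is the other term. It separates the two graph classes: for $m=O(n)$ and polylogarithmic query time, combinatorial preprocessing takes $\Ot(n^{3/2})$ time on undirected graphs but, conditionally, $n^{2-o(1)}$ time on directed ones.

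\begin{table}[t]
\centering
\caption{Exact combinatorial SSDSOs for unweighted graphs, where $1\le\tau\le\sqrt n$.}\label{tab:results}
\begin{tabular}{cccccc}
\toprule
\textbf{Direction} & \textbf{Det./Rand.} & \textbf{Preprocessing} & \textbf{Size} & \textbf{Query} & \textbf{Reference}\\
\midrule
undir. & det. & $\Ot(m\sqrt n+n^2)$ & $O(n^{3/2})$ & $\Ot(1)$ & \cite{BCFS21}\\
undir. & det. & $\Ot(m\sqrt n)$ & $\Ot(n^{3/2})$ & $\Ot(1)$ & \cite{DG22}\\
\midrule
dir. & det. & $O(mn)$ & $O(n^2)$ & $O(1)$ & repeated BFS\\
dir. & rand. & $\Ot(m\sqrt n+n^2)$ & $O(n^2)$ & $O(1)$ & \cite{CM20,HI26}\\
dir. & det. & $\Ot(mn/\tau)$ & $\Ot(n^2/\tau)$ & $\Ot(\tau)$ & \cref{thm:oracle}\\
dir. & det. & $O(m\sqrt n+n^2)$ & $O(n^2)$ & $O(1)$ & \cref{thm:ssrp}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Additional Related Work}

For a single target in a directed graph, Roditty and Zwick~\cite{RZ12} gave a randomized $\Ot(m\sqrt n)$-time algorithm. It was derandomized in~\cite{ACC19}, and its logarithmic factors were removed in~\cite{HT26}. Keeping every $L$-th BFS layer is an older idea in other settings, such as Baker's approximation schemes~\cite{Bak94} and the small-space reachability algorithm of Barnes, Buss, Ruzzo, and Schieber~\cite{BBRS98}.

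All-pairs sensitivity oracles~\cite{DTCR08,BK09} and algebraic SSRP algorithms~\cite{GV20} take at least quadratic time. If a $(1+\varepsilon)$-approximation suffices, directed graphs have single-source oracles of near-linear size~\cite{BCHR20}, which can also be built in near-linear time~\cite{HKIM24}.

\section{Preliminaries}

\subsection{Notation}

Let $G=(V,E)$ be a simple unweighted directed graph with source $s$. We discard the vertices that $s$ cannot reach, so $m\ge n-1$. For a possibly weighted graph $D$, we write $\dist_D(x,y)$ for the distance from $x$ to $y$ in $D$, and $D[X]$ for the subgraph induced by $X$. The length of a path $Q$ is $|Q|$, and $Q[x,y]$ is its subpath from $x$ to $y$. A minimum over an empty set is $\infty$. Sizes are counted in words of $O(\log n)$ bits.

Let $d(x):=\dist_G(s,x)$, and fix a BFS tree $T$ rooted at $s$. Let $T_v$ be the set of descendants of $v$, including $v$. Preorder intervals let us test whether $x\in T_v$ in constant time. For $v\ne s$, let $e_v$ be the tree edge entering $v$, and put
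\[
  d_v(x):=\dist_{G\setminus e_v}(s,x).
\]
If the failed edge is not on the tree path to $t$, the answer is $d(t)$. In particular, $d_v(x)=d(x)$ for $x\notin T_v$. From now on, a \emph{query} is therefore a pair $(v,t)$ with $v\ne s$ and $t\in T_v$, and its answer is $d_v(t)$.

\subsection{Canonical Replacement Paths}

A path from $s$ to $t\in T_v$ in $G\setminus e_v$ is \emph{canonical} if it consists of the tree path to a vertex $y_0\notin T_v$, an edge $(y_0,x_0)$, and a path from $x_0$ to $t$ in $G[T_v]$. We call $(y_0,x_0)$ its \emph{entry edge}.

If $d_v(t)<\infty$, then some shortest $s$--$t$ path in $G\setminus e_v$ is canonical. To see this, take any shortest path, let $y_0$ be its last vertex outside $T_v$, and replace the part before $y_0$ by the tree path. The tree path is no longer than that part and avoids $T_v$.

\subsection{Modulo-Layer Hitting Sets}\label{sec:layers}

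We recall the construction of~\cite{HT26}. Fix an integer $1\le L\le n$. Among the $L$ residue classes of $d(\cdot)$ modulo $L$, choose one with the fewest vertices. Let $\ell^\star$ be its residue and $\cR$ its vertex set, so $|\cR|\le n/L$. The vertices of $\cR$ are the \emph{pivots}.

We attach to every tree edge the first pivot layer that is at least as deep as its head. For $v\ne s$, let $h(v)$ be the least integer $h\ge d(v)$ with $h\equiv\ell^\star\pmod L$, and define
\[
  R_v:=\{r\in V\mid d(r)=h(v)\}\subseteq\cR,
  \qquad
  N_v:=\{x\in T_v\mid d(x)\le h(v)\}.
\]
We call $N_v$ the \emph{block} of $v$. Note that $R_v$ is a whole layer of $G$, and need not lie inside $T_v$.

\begin{lemma}\label{lem:layers}
The following hold for all $v\ne s$ and $x\in V$.
\begin{enumerate}
\item If $(y,x)\in E$ and $d(x)>h(v)$, then $d(y)\ge h(v)$.
\item If $(y,x)\in E$ and $d(y)\ge h(v)$, then $(y,x)\ne e_v$.
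\item The vertex $x$ belongs to at most $L$ blocks.
\item The sum of $|R_{v'}|$ over all $v'\ne s$ with $x\in T_{v'}$ is at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from $d(x)\le d(y)+1$. Item (2) holds because the tail of $e_v$ has depth $d(v)-1<h(v)$. If $x\in N_{v'}$, then $v'$ is an ancestor of $x$ with $d(x)-d(v')\le h(v')-d(v')<L$, which gives (3). The ancestors of $x$ have distinct depths, so each pivot layer equals $R_{v'}$ for at most $L$ of them. The sum in (4) is thus at most $L|\cR|\le n$.
\end{proof}

\subsection{The Combinatorial BMM Conjecture}\label{sec:bmm}

The conjecture states that no combinatorial algorithm multiplies two $n\times n$ Boolean matrices in $O(n^{3-\eta})$ time for a constant $\eta>0$. Vassilevska Williams and Williams~\cite{VW18} proved that it is equivalent to the same statement for detecting a triangle in an $n$-vertex graph.

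We use it in rectangular form. Let $n_1,n_2,n_3\le n$ be of the order of fixed positive powers of $n$. Suppose that a combinatorial algorithm running in $O(n_1n_2n_3\cdot n^{-\eta})$ time multiplies an $n_1\times n_2$ by an $n_2\times n_3$ Boolean matrix, or detects a triangle in a tripartite graph with parts of these sizes. Then the conjecture fails, because a square instance splits into $O(n^3/(n_1n_2n_3))$ rectangular ones.

\section{Our Oracle with Subquadratic Preprocessing}\label{sec:oracle}

In this section we prove \cref{thm:oracle} and \cref{cor:ftbfs}.

\paragraph*{Previous approach for directed graphs~\cite{CM20}.}
Chechik and Magen split $T$ at a balanced separator and recurse on both sides. A replacement path may cross to the other side and come back. They summarize such excursions by \emph{weight functions}, each of which acts as a virtual source with a weighted edge to every vertex. Every recursive call samples new pivots and creates weight functions for them, and the answers are combined explicitly for quadratically many pairs.

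\paragraph*{Overview of our approach.}
We choose the pivots once, before any recursion. A canonical path for $(v,t)$ either stays in the block $N_v$ after its entry edge, or passes through the layer $R_v$. Paths of the first kind are found by searching every block, which is cheap because each vertex lies in at most $L$ blocks.

For a path of the second kind, we cut at a vertex $r\in R_v$ that is reached from the block or along the tree. The distance to $r$ is then already known. The rest of the path is harder: it may return to shallow layers many times, and a shortest path from $r$ in $G$ may use $e_v$. However, after following some tree edges, it stays inside $T_v$. We show that such paths can be handled with $\Ot(m)$ preprocessing and $\Ot(1)$ query time per pivot. This step adapts the weight-function recursion of~\cite{CM20}. Our version needs no pivots of its own, and it receives the distances to the virtual sources only at query time.

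\subsection{Block Candidates and Pivot Candidates}\label{sec:candidates}

For $v\ne s$, let $K_v^0$ be the weighted graph on $N_v\cup\{s\}$ with the following edges.
\begin{enumerate}[label=Type \arabic*:,leftmargin=*]
\item Each edge of $G[N_v]$, with weight $1$.
\item An edge $(s,x)$ of weight $d(y)+1$ for each edge $(y,x)\ne e_v$ of $G$ with $y\notin T_v$ and $x\in N_v$.
\end{enumerate}
The \emph{block candidate} is $b_v(x):=\dist_{K_v^0}(s,x)$ for $x\in N_v$, and $b_v(x):=\infty$ otherwise. Each edge of $K_v^0$ stands for a walk of the same length in $G\setminus e_v$, so $b_v\ge d_v$.

For every pivot $r$, define a weight function $w_r$ on $V$ by
\[
  w_r(x):=\min\{\,d(y)-d(r)+1\mid y\in T_r,\ (y,x)\in E\,\}.
\]
This is the least cost of reaching $x$ from $r$ by a tree path and one more edge. It does not depend on the failure. The failure enters only through the \emph{offsets}
\begin{equation}\label{eq:offsets}
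  c_r:=\begin{cases}
    b_v(r)&\text{if }r\in R_v\cap T_v,\\
    d(r)&\text{if }r\in R_v\setminus T_v,\\
    \infty&\text{if }r\in\cR\setminus R_v.
  \end{cases}
\end{equation}
For a query $(v,t)$, a set $C\subseteq V$ containing $t$, and a function $g$ on $C$, put
\[
  \Delta(C,g):=\min_{x\in C\cap T_v}\bigl\{g(x)+\dist_{G[C\cap T_v]}(x,t)\bigr\}.
\]

\begin{lemma}\label{lem:decomp}
Let $(v,t)$ be a query and let $g(x):=\min_{r\in\cR}\{c_r+w_r(x)\}$. Then $g(x)\ge d_v(x)$ for all $x\in V$, and
\[
  \min\{b_v(t),\ \Delta(V,g)\}\le d_v(t).
\]
\end{lemma}

\begin{proof}
Let $r\in R_v$. Then $c_r\ge d_v(r)$. The walk defining $w_r(x)$ uses only edges whose tails have depth at least $h(v)$, so it avoids $e_v$ by \cref{lem:layers}(2). This proves $g\ge d_v$.

For the second claim, assume $d_v(t)<\infty$, and let $\rho$ be a canonical shortest path with entry edge $(y_0,x_0)$.

Suppose first that $x_0\notin N_v$. By \cref{lem:layers}(1), $y_0$ has an ancestor $r\in R_v$, possibly $y_0$ itself. Since $y_0\notin T_v$, also $r\notin T_v$. Hence $g(x_0)\le d(r)+w_r(x_0)\le d(y_0)+1=|\rho[s,x_0]|$. The rest of $\rho$ lies in $G[T_v]$, so $\Delta(V,g)\le|\rho|$.

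Now suppose that $x_0\in N_v$. If $\rho[x_0,t]$ stays in $N_v$, then $b_v(t)\le|\rho|$. Otherwise, let $(r,x)$ be the first edge of $\rho[x_0,t]$ that leaves $N_v$. Then $x\in T_v$ and $d(x)>h(v)$, so $r\in R_v\cap T_v$ by \cref{lem:layers}(1). We have $b_v(r)\le|\rho[s,r]|$ and $w_r(x)\le1$. Thus $g(x)\le|\rho[s,x]|$, and again $\Delta(V,g)\le|\rho|$.
\end{proof}

We do not need to compute $\Delta(V,g)$ exactly. Any number between $d_v(t)$ and $\Delta(V,g)$ will do, and we call such a number a \emph{pivot candidate}.

\subsection{Computing a Pivot Candidate}\label{sec:subtree}

\begin{lemma}\label{lem:subtree}
Given $k$ functions $w_1,\dots,w_k\colon V\to\{0,\dots,n\}\cup\{\infty\}$, one can deterministically build a data structure of size $\Ot((k+1)n)$ in $\Ot((k+1)m)$ time that supports the following operation in $\Ot(k+1)$ time. The input is a query $(v,t)$ and offsets $c_1,\dots,c_k$ such that $g:=\min_j\{c_j+w_j\}$ satisfies $g\ge d_v$ on $V$. The output is a value $a$ with $d_v(t)\le a\le\Delta(V,g)$.
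\end{lemma}

The rest of this subsection proves the lemma.

\paragraph*{Components.}
We use a centroid decomposition of $T$. Each \emph{component} is a vertex set that is connected in $T$, and the root component is $V$. A component $C$ has a centroid $z$. Its \emph{children} are the connected components of $T[C]-z$, and each has at most $|C|/2$ vertices. Let $P_C$ be the tree path from the shallowest vertex of $C$ to $z$, and let
\[
  \Cdn:=C\cap T_z,\qquad \Cup:=C\setminus T_z.
\]
If $\Cup$ is nonempty, it is a child of $C$. All other children are subsets of $\Cdn$.

\paragraph*{Tables.}
Every component $C$ has a list $W_C$ of weight functions on $C$, starting with $W_V:=(w_1,\dots,w_k)$. For each $w\in W_C$, we store two tables.
\begin{itemize}
\item For $x\in C$, let $\bar w(x)$ be the minimum of $w(x')+|Q|$ over all $x'\in C$ and all $x'$--$x$ paths $Q$ in $G[C]$ that use no edge with its tail on $P_C$. One run of Dijkstra's algorithm computes this table.
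\item For $v\in P_C$, let $\sigma_w(v):=\min\{\bar w(p)+d(z)-d(p)\mid p\in P_C\cap T_v\}$. One scan of $P_C$ computes this table.
\end{itemize}
A child contained in $\Cdn$ inherits the restrictions of the functions in $W_C$. The child $\Cup$ inherits, in place of each $w\in W_C$, the function
\[
  w^{\uparrow}(x):=\min\Bigl\{w(x),\ \min\{\bar w(y)+1\mid y\in\Cdn,\ (y,x)\in E\}\Bigr\}.
\]
It also receives one new function,
\[
  w^{\mathrm{new}}(x):=\min\{d(y)-d(z)+1\mid y\in\Cdn,\ (y,x)\in E\}.
\]

\paragraph*{The operation.}
\Cref{alg:pivot} walks down the decomposition and keeps an offset $c_w$ for every $w\in W_C$. An inherited function keeps the offset of the function it came from.

\begin{algorithm}[!htb]
\caption{Computing a pivot candidate for the query $(v,t)$.}\label{alg:pivot}
$C\gets V$\;
\While{true}{
  $z\gets$ the centroid of $C$\;
  \eIf{$z\notin T_v$}{
    move to the child of $C$ containing $v$; if it is $\Cup$, give $w^{\mathrm{new}}$ the offset $\infty$\;
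  }{
    $c^\ast\gets\min_{w\in W_C}\{c_w+\sigma_w(v)\}$\;
    \If{$t\in T_z$}{
      \Return $\min\bigl\{c^\ast+d(t)-d(z),\ \min_{w\in W_C}\{c_w+\bar w(t)\}\bigr\}$\;
    }
    move to $\Cup$, and give $w^{\mathrm{new}}$ the offset $c^\ast$\;
  }
}
\end{algorithm}

\paragraph*{Correctness.}
At a component $C$, write $g_C:=\min_{w\in W_C}\{c_w+w\}$. We show that $v,t\in C$ throughout, and that
\begin{enumerate}[label=(I\arabic*)]
\item $g_C(x)\ge d_v(x)$ for all $x\in C$, and
\item $\Delta(C,g_C)\le\Delta(V,g)$.
\end{enumerate}
All of this holds at $C=V$. We will use twice that, when $v\in\Cup$,
\begin{equation}\label{eq:notev}
  \text{no edge with its tail in }\Cdn\text{ equals }e_v .
\end{equation}
Indeed, if the parent of $v$ were in $T_z$, then $v$ would be in $T_z$ too.

\medskip\noindent\emph{Case 1: $z\notin T_v$.}
The set $C\cap T_v$ is connected in $T$ and avoids $z$. It therefore lies in one child $C'$, which contains $v$ and $t$ and satisfies $C'\cap T_v=C\cap T_v$. Since $g_{C'}\le g_C$ on $C'$, (I2) is preserved. If $C'\subseteq\Cdn$, then $g_{C'}$ is a restriction of $g_C$, and (I1) is preserved as well.

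Let $C'=\Cup$. For (I1), we must show that $c_w+\bar w(y)+1\ge d_v(x)$ for every $w\in W_C$ and every edge $(y,x)$ from $\Cdn$ to $\Cup$. By (I1) for $C$, we have $c_w+w\ge d_v\ge d$ on $C$. The triangle inequality then gives $c_w+\bar w(y)\ge d(y)$. Since $C\cap T_v\subseteq\Cup$, the vertex $y$ is not in $T_v$, so $d(y)=d_v(y)$. Finally, $d_v(y)+1\ge d_v(x)$ by \eqref{eq:notev}.

\medskip\noindent\emph{Case 2: $z\in T_v$.}
Now $v$ lies on $P_C$. For $y\in\Cdn$, define
\[
  a(y):=\min\Bigl\{c^\ast+d(y)-d(z),\ \min_{w\in W_C}\{c_w+\bar w(y)\}\Bigr\}.
\]
We claim that, for every $y\in\Cdn$ and every path $Q$ in $G[C\cap T_v]$ from a vertex $x'$ to $y$,
\begin{equation}\label{eq:sandwich}
  a(y)\ge d_v(y)
  \qquad\text{and}\qquad
  a(y)\le g_C(x')+|Q|.
\end{equation}

For the first inequality, which does not involve $Q$, note that the tail of $e_v$ is either on $P_C$ or outside $C$. The paths defining $\bar w$ therefore avoid $e_v$, and (I1) gives $c_w+\bar w\ge d_v$ on $C$. A tree path that starts in $T_v$ also avoids $e_v$. Hence $c^\ast\ge d_v(z)$, and $c^\ast+d(y)-d(z)\ge d_v(y)$.

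For the second inequality, choose $w\in W_C$ with $c_w+w(x')=g_C(x')$. (If $W_C$ is empty, there is nothing to prove.) If $Q$ avoids $P_C$, then $\bar w(y)\le w(x')+|Q|$ and we are done. Otherwise, let $p$ be the first vertex of $Q$ on $P_C$. Then $p\in T_v$ and $\bar w(p)\le w(x')+|Q[x',p]|$. Moreover, $|Q[p,y]|\ge d(y)-d(p)$. Therefore
\[
  c^\ast+d(y)-d(z)\le c_w+\bar w(p)+d(y)-d(p)\le g_C(x')+|Q|,
\]
which proves \eqref{eq:sandwich}.

If $t\in T_z$, the algorithm returns $a(t)$. By \eqref{eq:sandwich} and (I2), $d_v(t)\le a(t)\le\Delta(C,g_C)\le\Delta(V,g)$, as required.

If $t\notin T_z$, then $t$ and its ancestor $v$ both lie in $\Cup$. By the definitions of $w^\uparrow$ and $w^{\mathrm{new}}$, every $x\in\Cup$ satisfies
\[
  g_{\Cup}(x)=\min\Bigl\{g_C(x),\ \min\{a(y)+1\mid y\in\Cdn,\ (y,x)\in E\}\Bigr\}.
\]
So (I1) follows from \eqref{eq:notev} and the first inequality in \eqref{eq:sandwich}. For (I2), assume that $\Delta(C,g_C)$ is finite, and let $Q$ be an $x'$--$t$ path attaining it. If $Q$ avoids $\Cdn$, it shows directly that $\Delta(\Cup,g_{\Cup})\le\Delta(C,g_C)$. Otherwise, let $(y,x)$ be the last edge of $Q$ with $y\in\Cdn$. By \eqref{eq:sandwich},
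\[
  g_{\Cup}(x)\le a(y)+1\le g_C(x')+|Q[x',x]|.
\]
Since $Q[x,t]$ lies in $G[\Cup\cap T_v]$, we reach the same conclusion.

\paragraph*{Running time.}
The decomposition has $O(\log n)$ levels. The algorithm stops at the latest when $|C|=1$, since then $v=t=z$. A list grows by at most one function per level, so $|W_C|=O(k+\log n)$. The components of one level are disjoint. Hence all tables are computed in $O((k+\log n)\,m\log^2n)$ time and occupy $O((k+\log n)\,n\log n)$ words. For each vertex and level, we also store its component and its index in that component. An iteration of \cref{alg:pivot} then takes $O(k+\log n)$ time and does not access $G$. This completes the proof of \cref{lem:subtree}.\qed

\subsection{Overall Algorithm and Its Running Time}

\begin{proof}[Proof of \cref{thm:oracle}]
Set $L:=\lceil n/\tau\rceil$, so that $|\cR|\le\tau$. In the preprocessing, we run Dijkstra's algorithm on every $K_v^0$, and we apply \cref{lem:subtree} to the functions $w_r$ with $r\in\cR$. For each vertex $x$, the values $b_v(x)$ with $x\in N_v$ are kept in an array indexed by $d(x)-d(v)$.

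Given a query $(v,t)$, we form the offsets \eqref{eq:offsets}. By \cref{lem:decomp}, they meet the condition of \cref{lem:subtree}. We obtain a pivot candidate $a$ and return $\min\{b_v(t),a\}$. Both terms are at least $d_v(t)$. Their minimum is at most $\min\{b_v(t),\Delta(V,g)\}$, which is at most $d_v(t)$ by \cref{lem:decomp}. The answer is therefore correct, and it takes $\Ot(\tau)$ time.

The graph $K_v^0$ is built by scanning the edges that enter vertices of $N_v$. By \cref{lem:layers}(3), all block candidates are computed in $\Ot(mL)$ time and occupy $O(nL)$ words. Each $w_r$ is computed in $O(m)$ time, and the structure of \cref{lem:subtree} takes $\Ot(m\tau)$ time and $\Ot(n\tau)$ words. Since $\tau\le n/\tau$, the totals are $\Ot(mn/\tau)$ time and $\Ot(n^2/\tau)$ words.
\end{proof}

\begin{proof}[Proof of \cref{cor:ftbfs}]
Run the preprocessing with $\tau=\sqrt n$. It reads non-tree edges only to compute the tables $b_v$, $w_r$, $\bar w$, $w^\uparrow$, and $w^{\mathrm{new}}$, which have $\Ot(n^{3/2})$ entries in total. Each table is the result of a run of Dijkstra's algorithm or of a minimization over incoming edges. For every entry that is attained through an edge of $G$, mark one such edge: the edge behind its parent pointer in the first case, and a minimizing edge in the second. Let $H$ consist of $T$ and the marked edges.

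Now run the preprocessing on $H$, with the same tree, pivots, and centroids. By induction on the order in which the tables are computed, no entry changes. So the oracles for $H$ and for $G$ give the same answers. Both are correct, and hence $\dist_{H\setminus e}(s,t)=\dist_{G\setminus e}(s,t)$ for all $e$ and $t$.
\end{proof}

\section{Our Deterministic Oracle with Constant Query Time}\label{sec:ssrp}

In this section we prove \cref{thm:ssrp} by computing $d_v(t)$ for all queries. With $O(n^2)$ time available, we can add a direct edge from every pivot in $R_v$ to every vertex of the block $N_v$. \Cref{lem:layers}(4) pays for these edges, and they make \cref{lem:subtree} unnecessary.

\subsection{Kernel Construction}

For a pivot $r$ and a vertex $x$, let $u_r(x)$ be the length of a shortest $r$--$x$ path that uses only edges whose tails have depth at least $d(r)$. One BFS computes $u_r$. If $r\in R_v$, such a path avoids $e_v$ by \cref{lem:layers}(2).

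The \emph{kernel} $K_v$ is obtained from the graph $K_v^0$ of \cref{sec:candidates} by adding the following edges, whenever their weights are finite.
\begin{enumerate}[label=Type \arabic*:,leftmargin=*,start=3]
\item An edge $(r,x)$ of weight $u_r(x)$ for each $r\in R_v\cap T_v$ and $x\in N_v\setminus\{r\}$.
\item An edge $(s,x)$ of weight $d(r)+u_r(x)$ for each $r\in R_v\setminus T_v$ and $x\in N_v$.
\end{enumerate}

\begin{lemma}\label{lem:kernel}
For every query $(v,t)$,
\[
  d_v(t)=\begin{cases}
    \dist_{K_v}(s,t)&\text{if }t\in N_v,\\
    \min_{r\in R_v}\{d_v(r)+u_r(t)\}&\text{otherwise.}
  \end{cases}
\]
\end{lemma}

\begin{proof}
In both cases, a finite right-hand side is the length of an $s$--$t$ walk in $G\setminus e_v$, so it is at least $d_v(t)$. For the other direction, assume $d_v(t)<\infty$, and let $\rho$ be a canonical shortest path with entry edge $(y_0,x_0)$.

If $t\notin N_v$, let $r$ be the last vertex of $\rho$ with $d(r)\le h(v)$. Then $r\in R_v$ by \cref{lem:layers}(1). All later vertices are deeper than $r$, so $d_v(r)+u_r(t)\le|\rho|$.

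If $t\in N_v$, cut $\rho$ at its vertices in $N_v$. We match each piece with an edge of $K_v$ whose weight is at most the length of the piece. Let the first piece end at $x_1$. If $x_1=x_0$, we use an edge of Type~2. Otherwise $d(x_0)>h(v)$, so the tree path to $y_0$ contains a vertex $r\in R_v\setminus T_v$. Every vertex of $\rho[r,x_1]$ other than $x_1$ has depth at least $h(v)$, so we can use an edge of Type~4. A later piece that is a single edge is of Type~1. Any other later piece has its inner vertices in $T_v\setminus N_v$. By \cref{lem:layers}(1), it starts in $R_v\cap T_v$, so we can use an edge of Type~3. Thus $\dist_{K_v}(s,t)\le|\rho|$.
\end{proof}

\subsection{Overall Algorithm and Its Running Time}

\begin{algorithm}[!htb]
\caption{Computing all answers.}\label{alg:ssrp}
compute $T$ and $\cR$ for $L=\lceil\sqrt n\,\rceil$, and compute $u_r$ for every $r\in\cR$\;
\ForEach{$v\in V\setminus\{s\}$}{
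  build $K_v$, and set $d_v(x)\gets\dist_{K_v}(s,x)$ for all $x\in N_v$\;
  $d_v(r)\gets d(r)$ for all $r\in R_v\setminus T_v$\;
  $d_v(t)\gets\min_{r\in R_v}\{d_v(r)+u_r(t)\}$ for all $t\in T_v\setminus N_v$\;
}
\end{algorithm}

\begin{proof}[Proof of \cref{thm:ssrp}]
\Cref{alg:ssrp} is correct by \cref{lem:kernel}, since $R_v\cap T_v\subseteq N_v$. The tables $u_r$ take $O(mn/L)$ time. Over all kernels, there are $O(mL)$ edges of Types~1 and~2 by \cref{lem:layers}(3). The edges of Types~3 and~4, together with the terms in the last line, number at most
\[
  \sum_{v\ne s}|T_v|\,|R_v|=\sum_{x\in V}\ \sum_{v\ne s:\ x\in T_v}|R_v|\le n^2
\]
by \cref{lem:layers}(4).

Every finite distance from $s$ in $K_v$ is a distance in $G\setminus e_v$, and so is an integer below $n$. Dijkstra's algorithm with an array of $n$ buckets therefore takes $O(|E(K_v)|+n)$ time. The total is $O(mn/L+mL+n^2)=O(m\sqrt n+n^2)$. A query is a table lookup.
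\end{proof}

\section{Our Matching Conditional Lower Bound}\label{sec:lower}

We prove \cref{thm:lower} with two reductions. In both, the position of a failure on a path selects one row of the input, as in~\cite{VW18,PP13}.

\subsection{The Term \texorpdfstring{$\min\{n^2,mn/\tau\}$}{min(n\^{}2, mn/tau)}}

In the earlier constructions, each row has a private path whose length is proportional to the number of rows. Only $O(\sqrt n)$ rows then fit into $n$ vertices. In a directed graph the rows can share these paths, because a path that has been entered cannot be left through the entrance of another row.

\begin{lemma}\label{lem:tracks}
Let $X$ be an $n_1\times n_2$ and $Y$ an $n_2\times n_3$ Boolean matrix. In $O(n_1n_2+n_2n_3)$ time, one can build a directed acyclic graph with $O(n_1n_2+n_3)$ vertices and $O(n_1n_2+n_2n_3)$ edges in which each entry of the Boolean product $XY$ is determined by one SSDSO query.
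\end{lemma}

\begin{proof}
Take a path $s=p_0,p_1,\dots,p_{n_1+1}$ and vertices $t_1,\dots,t_{n_3}$. For each $1\le j\le n_2$, take a path $y_{j,1},\dots,y_{j,2n_1}$, called track $j$. Add the edge $(p_i,y_{j,2i})$ whenever $X[i,j]=1$, and the edge $(y_{j,2n_1},t_l)$ whenever $Y[j,l]=1$.

Let the edge $(p_i,p_{i+1})$ fail, where $1\le i\le n_1$. An $s$--$t_l$ path must run to some $p_{i'}$ with $i'\le i$, enter a track $j$ with $X[i',j]=Y[j,l]=1$, and follow that track to its end. Its length is
\[
  i'+1+(2n_1-2i')+1=2n_1+2-i'.
\]
So the distance to $t_l$ equals $2n_1+2-i$ if and only if $(XY)[i,l]=1$.
\end{proof}

\subsection{The Term \texorpdfstring{$m\sqrt n$}{m sqrt(n)}}

The second reduction is that of Vassilevska Williams and Williams~\cite{VW18}. We include a proof because we need the number of queries.

\begin{lemma}\label{lem:triangle}
Consider a tripartite graph with parts $I=\{1,\dots,n_1\}$, $J$, and $J'$, where $|J|=|J'|=n_2\ge n_1$. In $O(n_2^2)$ time, one can build a directed graph with $O(n_1^2+n_2)$ vertices and $O(n_2^2)$ edges in which $n_1$ SSDSO queries decide whether the tripartite graph has a triangle.
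\end{lemma}

\begin{proof}
Take a main path $s=p_0,\dots,p_{n_1+1}=t$ and the vertices of $J\cup J'$. For each $i\in I$, add a new path of length $2(n_1-i)+1$ from $p_i$ to a new vertex $a_i$, and a new path of length $2i$ from a new vertex $a'_i$ to $p_{i+1}$. Direct the edges of the tripartite graph from the vertices $a_i$ to $J$, from $J$ to $J'$, and from $J'$ to the vertices $a_i'$.

An excursion that leaves the main path at $p_{i'}$ and next meets it at $p_{i''+1}$ has length $2n_1+4+2(i''-i')$. This exceeds $i''+1-i'$, so the main path is a shortest path. After $(p_i,p_{i+1})$ fails, every $s$--$t$ path contains an excursion with $i'\le i\le i''$. Its length is then at least
\[
  i'+\bigl(2n_1+4+2(i''-i')\bigr)+(n_1-i'')=3n_1+4+(i''-i'),
\]
with equality if it follows the main path before and after the excursion. Hence the distance is $3n_1+4$ if and only if there is an excursion with $i'=i''=i$, that is, a triangle through $i$.
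\end{proof}

\subsection{Combining the Reductions}

\begin{proof}[Proof of \cref{thm:lower}]
Suppose that such an oracle exists for some $\varepsilon>0$. We ignore rounding.

\medskip\noindent\emph{Case 1: $\beta=\mu+\frac12$.}
Apply \cref{lem:triangle} with $n_1=n^{1/2}$ and $n_2=n^{\mu/2}$. The graph has $O(n)$ vertices and $O(n^\mu)$ edges. We detect a triangle in $O(n^\mu+n^{\mu+1/2-\varepsilon}+n^{1/2+\theta})$ time. Since $\theta<\mu$, this is polynomially smaller than $n_1n_2^2=n^{\mu+1/2}$.

\medskip\noindent\emph{Case 2: $\beta>\mu+\frac12$.}
Then $\beta=\min\{2,\mu+1-\theta\}$ and $\theta<\frac12$. Let $\eta:=\min\{\varepsilon/2,1/4\}$, and apply \cref{lem:tracks} with
\[
  n_2=n^{\theta+\eta},\qquad n_1=n/n_2,\qquad n_3=\min\{n,\ n^\mu/n_2\}.
\]
Again the graph has $O(n)$ vertices and $O(n^\mu)$ edges. Put $Z:=n_1n_2n_3=n\cdot n_3\ge n^{\beta-\eta}$. Since $n_1,n_3\ge n^{1/4}$, building the graph takes $O(Zn^{-1/4})$ time. The preprocessing takes $O(n^{\beta-\varepsilon})=O(Zn^{-\eta})$ time. The $n_1n_3$ queries take $O(n_1n_3n^\theta)=O(Zn^{-\eta})$ time. So we compute $XY$ in $O(Zn^{-\eta})$ time.

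\medskip
In either case, the conjecture fails by \cref{sec:bmm}.
\end{proof}

\section{Concluding Remarks}

We determined the trade-off between preprocessing and query time for exact single-source distance sensitivity oracles in unweighted directed graphs. The upper bounds are unconditional and deterministic. The lower bound applies to combinatorial algorithms and assumes the BMM conjecture. The oracles also handle a vertex failure, by the usual replacement of each vertex with a directed edge.

We have settled the \emph{size} of the oracle only at the two ends of the trade-off. At one end, apply \cref{lem:tracks} with the $\sqrt n\times\sqrt n$ identity matrix $X$ and an arbitrary $\sqrt n\times n$ matrix $Y$. The oracle then determines $Y$, so it needs $\Omega(n^{3/2})$ bits, as was already known for undirected graphs~\cite{BCFS21}. At the other end, take $n_1=n_3$ and $n_2$ polylogarithmic. An oracle with constant query time and size $O(n^{2-\varepsilon})$ would then refute the set intersection conjecture of P\u{a}tra\c{s}cu and Roditty~\cite{PR14}. That conjecture asserts that constant-time intersection queries on $n$ subsets of a large enough polylogarithmic universe require $\tilde\Omega(n^2)$ space. Whether size $\Ot(n^2/\tau)$ is optimal for intermediate $\tau$ remains open.

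Our pivots depend on the source. For $\sigma$ sources, \cref{thm:ssrp} therefore gives only $O(\sigma m\sqrt n+\sigma n^2)$ time, and we do not derandomize the $\Ot(m\sqrt{\sigma n}+\sigma n^2)$ bound of Harada and Izumi~\cite{HI26}.

\end{document}
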